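# Signed Replicates: Why No Distribution Can Communicate Uncertainty About Many Fixed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teams that publish fixed effects estimates would like to describe their uncertainty in a form that serves contrasts chosen later by others. Covariance matrices, bootstrap replicates, and posterior draws all do this through a probability distribution. I show that under heteroscedasticity no distribution can succeed, either in sparse mobility networks or in any regression whose ratio of regressors to observations stays above one half. No bootstrap is consistent for all asymptotically normal contrasts, even when the errors are Gaussian and nearly homoscedastic. When error variances can differ by a large factor $\kappa$, every distribution with valid intervals sometimes reports intervals that are too long by a factor of order $\sqrt{\kappa/\log\kappa}$. Replicates that enter the variance formula with both signs avoid these limits. Up to logarithms, $\kappa^2/\varepsilon^2$ columns are necessary and sufficient to deliver variances with relative error $\varepsilon$.

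## 1 Introduction

Estimates of firm, teacher, and place effects now circulate as datasets in their own right. One team fits a regression to confidential records. Many others then merge the coefficients with covariates of their own and report projections and group differences. These second-step statistics need standard errors, but the first team does not know which statistics will be computed, and the second never sees the microdata.

Kline (2025) poses this problem and proposes publishing a few extra columns next to the estimates. His columns are built from edge-disjoint spanning trees of the mobility network. They yield an unbiased estimate of the covariance matrix, which need not be positive semi-definite. Two questions remain. Could a better method produce a proper covariance matrix, or a set of replicates that users could treat as draws? And how many columns does an accurate standard error require?

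This paper answers both questions. I allow the first team to publish any probability distribution over the effects, computed from the microdata in any way and centered anywhere. Users form intervals from its quantiles. This covers every bootstrap of the coefficient vector, every Bayesian posterior, and every positive semi-definite covariance estimator. I require accuracy only for *diffuse* contrasts, in which no single observation has appreciable weight. Least squares is asymptotically normal for these contrasts, so they would seem to be the easy case.

The main finding is that no such distribution exists in the designs where many fixed effects are typically estimated. For networks of bounded degree the dividing line is exact: a consistent bootstrap exists if and only if all but boundedly many linked pairs of firms share at least two movers. The Veneto network studied by Kline has 197,572 movers on 148,917 pairs, so at least two thirds of its pairs have only one. In general regressions, no consistent bootstrap exists once a growing number of observations have leverage above one half by a fixed margin. The constant one half cannot be lowered.

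The difficulty is not a lack of information, since the variance of each diffuse contrast can be estimated consistently. The obstacle is that a distribution must assign nonnegative variance to all contrasts at once. A release of *signed* replicates is free of this constraint, requires no tree packing, and uses the smallest possible number of columns up to logarithms.

These results have several precedents. The first is work on the bootstrap with many regressors. Bickel and Freedman (1983) and Mammen (1993) justify particular bootstraps when the number of regressors is small relative to the sample size. El Karoui and Purdom (2018) show that standard bootstraps fail when it is not, and propose corrections for identically distributed errors. Cattaneo, Jansson, and Newey (2018) show that conventional robust standard errors are inconsistent, and Halkiewicz (2026) characterizes the biases in saturated fixed effects designs. These papers analyze particular procedures. Theorem 1 shows that under heteroscedasticity no correction can restore a consistent distribution for the coefficient vector.

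A second precedent is the literature on variance estimation. LaMotte (1973) and Pukelsheim (1981) show that nonnegative unbiased quadratic estimators of variance components often fail to exist. The results here require neither unbiasedness nor a quadratic form. Cattaneo, Jansson, and Newey (2018), Kline, Saggio, and Sølvsten (2020), and Jochmans (2022) give consistent variance estimators for a contrast specified in advance. My signed replicates combine the leave-out estimator of Kline, Saggio, and Sølvsten with the random probing of Hutchinson (1989), in the spirit of survey replication (Fay, 1984). That construction is the easy half of the paper. What is new is that signs cannot be avoided and that the number of columns cannot be materially reduced. The bound on columns uses a comparison of Gaussian laws familiar from linear sketching (Li, Nguyen, and Woodruff, 2014).

A third precedent concerns posteriors that serve some questions poorly (Meng, 1994; Robins and Ritov, 1997; Balch, Martin, and Ferson, 2019). Here the failure occurs for linear contrasts in a Gaussian linear model, under every prior. It concerns inference on contrasts and leaves intact the case for using priors to predict individual effects, as in Cheng, Ho, and Schorfheide (2025) and Chen, Deb, and Ignatiadis (2026).

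Section 2 previews the argument and Section 3 sets up the model. Section 4 gives the positive results. Section 5 isolates the feature of a design that drives the negative results, which are proved in Sections 6, 7, and 8.

## 2 The trouble with distributions

Consider the only worker who moves between two small firms. Her wage change can be compared with the change predicted by all other movers. The prediction error has variance $\sigma^2+\tau^2$, where $\sigma^2$ is her own noise and $\tau^2$ is the noise in the prediction. An unbiased estimate of $\sigma^2$ subtracts $\tau^2$ from the squared error, and is often negative.

The negative values are essential. A user whose covariate picks out quiet movers needs them to cancel the positive ones. A user whose covariate picks out noisy movers needs the positive ones to be large. The publisher cannot tell from one draw which movers are which, and a probability distribution offers no way to cancel. This has three consequences.

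**1. Consistency.** No distribution gets the variance of every diffuse contrast right in large samples, however mild the heteroscedasticity (Theorem 1).

**2. Length.** Conservative distributions do exist. One can simply assign the largest possible variance to every error, which inflates interval lengths by at most $\sqrt\kappa$. In the worst case, nothing improves on this by more than a logarithmic factor (Theorem 2).

**3. Columns.** Signed replicates achieve the cancellation, at the price of simulation noise. Controlling that noise takes on the order of $\kappa^2/\varepsilon^2$ columns (Proposition 1). No other way of choosing and combining columns does substantially better (Theorem 3).

## 3 The model and its algebra

Consider a sequence of fixed $n\times J$ designs $X$ of rank $p$, with
$$
Y=\mu+u,\qquad \mu=X\psi .
$$
Write $\mathcal X$ for the column space of $X$, $P$ for the projection onto it, and $M=I-P$. The leverage of observation $e$ is $P_{ee}$, and $\hat\psi=X^{+}Y$ is the least squares estimator.

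The running example is the model of Abowd, Kramarz, and Margolis (1999) in first differences. Each mover $e$ is an edge between two firms and $Y_e$ is her wage change. Row $e$ of $X$ has $+1$ at her destination and $-1$ at her origin. A firm's *degree* is its number of movers, and a *dyad* is a pair of firms with at least one mover between them.

### 3.1 Contrasts

An estimable contrast has the form $a=X'v$ for a unique $v\in\mathcal X$. Every second-step regression coefficient that is invariant to the normalization of the effects is of this form. Then $a'\hat\psi-a'\psi=v'u$. Define
$$
V=\sum_e v_e^2\sigma_e^2,\qquad \rho=\max_e v_e^2/\|v\|^2,
$$
where $\sigma_e^2=\mathbb V[u_e]$. A *problem* consists of $\psi$, the error laws, and a nonzero contrast. A sequence of problems, which may skip designs, is *diffuse* if $\rho\to0$.

Fix $b\ge2$. For $\kappa>1$, let $\mathcal P_\kappa$ be the class of problems with independent mean zero errors that satisfy
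$$
1/\kappa\le\sigma_e^2\le1,\qquad \mathbb E[u_e^4]\le3,\qquad \sum_e v_e^2\mu_e^2\le b^2\|v\|^2. \tag{1}
$$
The last inequality is a *signal condition*. In a network it holds whenever $|\psi_j|\le b/2$ for all firms. Let $\mathcal G_\kappa\subset\mathcal P_\kappa$ be the subclass with Gaussian errors. A guarantee holds *on* a class if it holds along every diffuse sequence in that class. By Lyapunov's theorem, $v'u/\sqrt V$ is asymptotically standard normal on $\mathcal P_\kappa$.

### 3.2 Releases

A release may depend on $X$, $Y$, $\kappa$, and $b$, but not on the contrast. Any auxiliary randomness is treated as part of the data.

A *released distribution* is a data-dependent law $F_Y$ on $\mathbb R^J$. Its $1-\alpha$ interval for $a'\psi$ runs from the $\alpha/2$ to the $1-\alpha/2$ quantile of $a'\psi^*$, where $\psi^*\sim F_Y$. It is a *consistent bootstrap* if the conditional law of $a'(\psi^*-\hat\psi)/\sqrt V$ converges in probability to $N(0,1)$. A covariance matrix is the special case of normal $F_Y$. The $t$ intervals that Ibragimov and Müller (2010) form from split-sample estimates correspond to a multivariate $t$ law.

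An *$R$-column release* consists of data-dependent vectors $\xi_1,\dots,\xi_R\in\mathbb R^J$ and a data-dependent function $H_Y$. The user reruns her regression on each column and reports
$$
\hat V=H_Y(a'\xi_1,\dots,a'\xi_R).
$$
Kline's variance estimator has this form, with two columns per branch and packing.

The lower bounds draw the problem at random. Call a random problem *admissible* for a class if it lies in the class with probability tending to one and $\rho\to0$ in probability. Then $\Pr(\rho\le\rho_n)\to1$ for some $\rho_n\to0$. Selecting a nearly extreme realization for each design gives two facts that I use without further comment. A guarantee on the class also holds on average over an admissible problem. Conversely, if an event has average probability at least $c-o(1)$, the same is true along some deterministic diffuse sequence.

## 4 Signed replicates

Fix a cutoff $\eta\in(0,1)$. Let $r=MY$ and define
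$$
\hat\sigma_e^2=\begin{cases}Y_er_e/M_{ee}&\text{if }M_{ee}\ge\eta,\\ Y_e^2&\text{otherwise.}\end{cases}
$$
The first case is the leave-out estimator of Kline, Saggio, and Sølvsten (2020). The second is a conservative fallback for observations of very high leverage, such as bridges in a network.

Let $s^+$ and $s^-$ be the vectors of square roots of the positive and negative parts of the $\hat\sigma_e^2$. Draw $g_1,\dots,g_R$ independently from $N(0,I_n)$ and publish the $2R$ columns $\xi_l^{\pm}=X^{+}(g_l\odot s^{\pm})$, where $\odot$ is the elementwise product. Each column costs one least squares fit. The user computes
$$
\hat V=\frac1R\sum_{l=1}^R\left[(a'\xi_l^+)^2-(a'\xi_l^-)^2\right].
$$

**Proposition 1.** *Let $\bar V=V+\sum_{e:M_{ee}<\eta}v_e^2\mu_e^2$. For every design and every problem in $\mathcal P_\kappa$,*
$$
\mathbb E\big[(\hat V-\bar V)^2\big]^{1/2}\le C\kappa V\left(\sqrt\rho+R^{-1/2}\right),
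$$
*where $C$ depends only on $b$ and $\eta$.*

*Proof.* Let $\Omega$ be diagonal with entries $v_e^2/M_{ee}$ where $M_{ee}\ge\eta$ and zero elsewhere. Let $\Omega_0$ be diagonal with entries $v_e^2$ where $M_{ee}<\eta$ and zero elsewhere. Since $M\mu=0$,
$$
\tilde V:=\sum_ev_e^2\hat\sigma_e^2=\mu'\Omega_0\mu+(M\Omega\mu+2\Omega_0\mu)'u+u'(\Omega M+\Omega_0)u ,
$$
which has mean $\bar V$. By (1), the coefficient of the linear term has norm at most $3b\sqrt\rho\|v\|^2/\eta$. The matrix in the quadratic term has Frobenius norm at most $\sqrt\rho\|v\|^2/\eta$, and $\mathbb V[u'Au]\le3\|A\|_F^2$ for any matrix $A$. So the standard deviation of $\tilde V$ is at most $C\sqrt\rho\|v\|^2$.

Given $Y$, the variables $a'\xi_l^\pm=v'(g_l\odot s^\pm)$ are independent centered normals, because $s^+$ and $s^-$ have disjoint supports. Hence $\hat V$ has conditional mean $\tilde V$ and conditional variance at most $(2/R)(\sum_ev_e^2|\hat\sigma_e^2|)^2$.

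We have $\|Y_e\|_{L^4}\le|\mu_e|+2$ and $\|r_e\|_{L^4}\le2\sqrt{M_{ee}}$, so $\|\hat\sigma_e^2\|_{L^2}\le(|\mu_e|+2)^2/\sqrt\eta$. Minkowski's inequality and (1) then bound the expected conditional variance by $2(b+2)^4\|v\|^4/(\eta R)$. Finally, $\|v\|^2\le\kappa V$. ∎

As $R\to\infty$, normal intervals based on $\hat V$ are therefore asymptotically valid on $\mathcal P_\kappa$ in every design. If all leverages are at most $1-\eta$, they are asymptotically exact. In that case $O(\kappa^2/\varepsilon^2)$ columns give $|\hat V/V-1|\le\varepsilon$ with limiting probability at least $2/3$.

Signs are unnecessary when observations come in duplicate.

**Proposition 2.** *Suppose all but boundedly many observations can be arranged in groups of two or more whose rows of $X$ agree up to sign. Then a consistent bootstrap exists on $\mathcal P_\kappa$.*

*Proof.* Change signs so that rows agree within groups. Let $s_e^2$ be the sample variance of $Y$ in the group of $e$, and set $s_e=0$ for ungrouped observations. Take $\psi^*=\hat\psi+X^+(g\odot s)$ with $g\sim N(0,I_n)$. Given $Y$, $a'(\psi^*-\hat\psi)$ is centered normal with variance $\sum_ev_e^2s_e^2$.

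Both $v$ and $\mu$ are constant within groups. In a group of size $k$, the sum of the $s_e^2$ is a quadratic form in the errors with squared Frobenius norm $k^2/(k-1)\le2k$, and its mean is the sum of the $\sigma_e^2$. So $\sum_ev_e^2s_e^2$ has variance at most $6\rho\|v\|^4$ and bias $O(\rho\|v\|^2)$. Its ratio to $V$ tends to one. ∎

## 5 Hidden noise

The negative results need many observations that play two roles. Each must matter for some contrast, and its error must be easy to mistake for a change in the effects.

**Assumption 1 (Hidden noise).** *There is a constant $K\ge1$ such that each design has a set $Q$ of observations, distinct "sites" $e_1,\dots,e_N\in Q$ with $N\to\infty$, and vectors $c_m,z_m\in\mathcal X$ satisfying:*

1. *$c_m(e_m)=1$, and $c_m$ vanishes outside $Q$.*
2. *$z_m(e_m)=1$, and $z_m$ vanishes on $Q\setminus\{e_m\}$.*
3. *The matrices $[c_1,\dots,c_N]$ and $Z=[z_1,\dots,z_N]$ have operator norm at most $K$.*

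Call a sequence of networks *thin* if, for some $\Delta$, the number of single-mover dyads whose two firms both have degree at most $\Delta$ tends to infinity. The rest of the network is unrestricted. In particular, a thin network can be an expander and can contain many edge-disjoint spanning trees.

For general designs I use the following form of the restricted invertibility theorem of Bourgain and Tzafriri.

**Theorem (Spielman and Srivastava, 2012).** *Let $P$ be an orthogonal projection of rank $p$ on $\mathbb R^n$, and let $0<s<1$. There is a set $Q$ of at least $\lfloor s^2p\rfloor$ coordinates whose principal submatrix $P_{QQ}$ has smallest eigenvalue at least $(1-s)^2p/n$.*

**Proposition 3.** *Assumption 1 holds for (a) thin networks, and (b) any sequence of designs with $n\to\infty$ and $p\ge(\frac12+\zeta)n$ for some $\zeta\in(0,\frac12)$.*

*Proof.* (a) Among the dyads counted in the definition, greedily select dyads $e_m=\{i_m,j_m\}$ such that no firm of one equals or neighbors a firm of another. Each selection rules out at most $2\Delta(\Delta+1)$ candidates, so $N\to\infty$. Let $Q$ be the set of edges at $j_1,\dots,j_N$. Let $c_m$ and $z_m$ be the columns of $X$ for firms $j_m$ and $i_m$, with signs chosen to make the $e_m$ entry one. Because the dyad has a single mover, $e_m$ is the only edge of $Q$ at $i_m$. The $c_m$ have disjoint supports, as do the $z_m$, so $K=\sqrt\Delta$ works.

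(b) Take $Q$ from the theorem with $s^2=1-\zeta$. Let $\Pi$ be the projection onto the vectors of $\mathcal X$ that vanish outside $Q$. For large $n$, its rank is at least
$$
p+|Q|-n\ge(2-\zeta)(\tfrac12+\zeta)n-n-1\ge\zeta n/2 .
$$
So at least $\zeta n/4$ observations have $\Pi_{ee}\ge\zeta/4$. They all lie in $Q$, and I take them as the sites. Let $c_m$ be column $e_m$ of $\Pi$ divided by $\Pi_{e_me_m}$. The resulting matrix has norm at most $4/\zeta$. Let $z_m$ be column $e_m$ of $P_{\cdot Q}P_{QQ}^{-1}$. Its restriction to $Q$ is the indicator of $e_m$. Moreover $Z'Z$ is a principal submatrix of $P_{QQ}^{-1}$, which has bounded norm. ∎

All the difficult contrasts below are random combinations of the $c_m$. The next lemma, proved in Appendix A, shows that they behave regularly.

**Lemma 1.** *Let $c_1,\dots,c_N\in\mathcal X$ have norms at least one and form a matrix of operator norm at most $K$, with $N\to\infty$. Let $T_1,\dots,T_N$ be independent. Let $w_m\in[0,2]$ be a function of $T_m$, with mean bounded away from zero. Given $T$, draw $g_m\sim N(0,w_m)$ independently and put $v=\sum_mg_mc_m$.*

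*(a) Suppose each weight $h_e\in[0,1]$ is constant or a function of a single $T_m$, and each $T_m$ enters boundedly many weights. Then $\sum_eh_ev_e^2$ differs from its mean by $O_p(\sqrt N)$.*

*(b) $\rho\to0$ in probability.*

*(c) Let $\mu$ be a centered Gaussian vector, independent of $(T,g)$, whose covariance matrix has bounded operator norm. If $\mathbb V[\mu_e]\le b^2/2$ wherever some $c_m$ is nonzero, the signal condition holds with probability tending to one.*

## 6 Negative variances and the bootstrap

**Theorem 1.** *Suppose that either*

*(a) the designs are thin networks, or*

*(b) for some $\zeta\in(0,\frac12)$, the number of observations with leverage at least $\frac12+\zeta$ tends to infinity, and $b^2\ge2/\zeta$.*

*Then for every $\kappa>1$, no released distribution is a consistent bootstrap on $\mathcal G_\kappa$.*

The proof rests on the following observation. Suppose noise with diagonal covariance $D$ is added to a Gaussian signal with covariance $\Gamma$. The sum has covariance $D+\Gamma$, which can remain positive definite when some entries of $D$ are negative. By analytic continuation, these impossible values of $D$ constrain what can be estimated at the possible ones. Write $\phi_S$ for the $N(0,S)$ density.

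**Lemma 2.** *Let $\Gamma\succeq0$ be $d\times d$ and let $A$ be an affine function of diagonal matrices. Suppose some diagonal $D_0\prec I$ has $D_0+\Gamma\succ0$ and $A(D_0)<0$. Then for every $\kappa>1$ there are finitely many diagonal matrices $D_k$, with entries in $[1/\kappa,1]$, and real numbers $\lambda_k$ such that*
$$
\sum_k\lambda_k\phi_{D_k+\Gamma}\ge0\ \text{ everywhere},\qquad \sum_k\lambda_kA(D_k)<0 . \tag{2}
$$

*Proof.* Let $\mathcal O$ be the open convex set of diagonal $D$ with $D\prec I$ and $D+\Gamma\succ0$. Put $f_D=\phi_{D+\Gamma}/\phi_{I+\Gamma}$. For $D\in\mathcal O$ the function $f_D$ vanishes at infinity, while $f_I=1$. Let $\mathcal D\subset\mathcal O$ consist of the matrices with diagonal entries in $(1/\kappa,1)$.

Suppose the conclusion fails. Then $\sum_k\lambda_kf_{D_k}\mapsto\sum_k\lambda_kA(D_k)$ is a well defined positive linear functional on the span of $\{f_D:D\in\mathcal D\cup\{I\}\}$. This span contains the constants and consists of continuous functions on the one-point compactification of $\mathbb R^d$. By the Hahn–Banach and Riesz theorems, there is a finite nonnegative measure $\nu$ with
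$$
A(D)=\int f_D\,d\nu\qquad\text{for all }D\in\mathcal D .
$$
Near each point of $\mathcal O$, the integrand extends holomorphically in $D$ and remains uniformly bounded, because the real part of $(D+\Gamma)^{-1}-(I+\Gamma)^{-1}$ stays positive definite. So the integral is real analytic on $\mathcal O$, and the identity holds throughout $\mathcal O$. At $D_0$ its left side is negative and its right side is not. ∎

*Proof of Theorem 1.*

**Step 1: blocks.** I construct disjoint blocks of observations $E_1,\dots,E_N$ of a common bounded size $d$, with $N\to\infty$. I also construct vectors $c_m$ and a Gaussian law for $\mu\in\mathcal X$ as in Lemma 1, and a matrix $\Gamma$, with three properties.

- **(B1)** The squared entries of $c_m$ on $E_m$ form the same nonzero vector $(\omega_1,\dots,\omega_d)$ for every $m$. Those outside $E_m$ sum to at most a constant $\bar r$.
- **(B2)** For any error variances in $[1/\kappa,1]$, the covariance of $\mu$ on $E_m$, conditional on the observations outside $E_m$, is at least $\Gamma$.
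- **(B3)** The function $A(D)=\sum_i\omega_iD_{ii}+\bar r$ satisfies the hypothesis of Lemma 2.

In case (a), use the sites from Proposition 3. Keep those sharing the most common pair of degrees, and pass to a subsequence along which this pair is fixed. Let $E_m$ be the edges at $i_m$ or $j_m$. Then (B1) holds with $\bar r=0$.

Let $\mu=\sum_m\theta_mz_m$ with independent standard normal $\theta_m$. After changing the signs of observations, $z_m$ restricts on its block to a fixed vector $z$, the indicator of the edges at $i_m$. Observations outside $E_m$ are independent of $\theta_m$, so (B2) holds with $\Gamma=zz'$.

For (B3), give $D_0$ the entry $-x$ at $e_m$, the entry $1/2$ at the other edges of $i_m$, and the entry $x/(2\Delta)$ at the other edges of $j_m$. The submatrix of $D_0+zz'$ for the edges at $i_m$ is positive definite at $x=0$, and hence for small $x>0$. The remaining part is diagonal and positive. Finally, $A(D_0)\le-x/2$.

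In case (b), shrinking the class only strengthens the claim, so assume $\kappa(\frac12-\zeta)\le\frac12$. Each block is a single observation $e_m$ with leverage $h\ge\frac12+\zeta$. Let $c_m$ be column $e_m$ of $P$ divided by $h$. These vectors form a matrix of norm at most 2. Since $\|c_m\|^2=1/h$, property (B1) holds with $\omega_1=1$ and $\bar r=(\frac12-\zeta)/(\frac12+\zeta)<1$.

Let $\mu\sim N(0,(b^2/2)P)$. Use orthonormal coordinates on $\mathcal X$, in which observation $e_m$ has regressor $x$ with $\|x\|^2=h$. The posterior precision given the other observations is at most $(2/b^2)I+\kappa(I-xx')$. So the conditional variance of $\mu_{e_m}$ is at least
$$
\frac{h}{2/b^2+\kappa(1-h)}\ge\frac{h}{\zeta+\frac12}\ge1 .
$$
Thus (B2) holds with $\Gamma=1$, and (B3) holds with $D_0=-(1+\bar r)/2$.

**Step 2: a prior.** Take $D_k$ and $\lambda_k$ from Lemma 2, scaled so that $\sum_k|\lambda_k|=1$. Integrating the first part of (2) gives $\sum_k\lambda_k\ge0$. Since $A(D_k)>0$, the second part then shows that both signs occur.

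Independently across blocks and of $\mu$, assign error covariance $D_k$ with probability $|\lambda_k|$. Call the block *positive* or *negative* according to the sign of $\lambda_k$. All other errors have variance one.

Condition on the variances of the other blocks and on the observations outside $E_m$. The observations in $E_m$ are then normal with covariance $D_k+\Gamma_m$. Here $\Gamma_m\succeq\Gamma$, and neither $\Gamma_m$ nor the mean depends on $k$. Convolving with $N(0,\Gamma_m-\Gamma)$ preserves the first part of (2). By Bayes' rule,
$$
\Pr(\text{block }m\text{ is positive}\mid Y,\text{ variances of the other blocks})\ge\tfrac12 . \tag{3}
$$

Let $v_+$ be the random contrast of Lemma 1 with $w_m$ the indicator that block $m$ is positive, and define $v_-$ likewise. Both problems are admissible for $\mathcal G_\kappa$. Their variances satisfy $V_\pm=\mathbb E[V_\pm]+o_p(N)$ and $\mathbb E[V_\pm]=O(N)$.

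Put $r_m=\sum_{e\notin E_m}\sigma_e^2c_m(e)^2$. This is at most $\bar r$ and is independent of the variances in block $m$. Using $\sum_k\lambda_k\ge0$,
$$
\mathbb E[V_+]-\mathbb E[V_-]=\sum_m\sum_k\lambda_k\big(A(D_k)-\bar r+\mathbb E[r_m]\big)\le N\sum_k\lambda_kA(D_k). \tag{4}
$$
The right side is a negative constant times $N$.

**Step 3: the contradiction.** Suppose $F_Y$ is a consistent bootstrap. Put $\xi=X(\psi^*-\hat\psi)$ and $s_m=(c_m'\xi)^2\ge0$. Let $S_+$ and $S_-$ be the sums of $s_m$ over positive and negative blocks. Given $\xi$ and the signs, $v_\pm'\xi\sim N(0,S_\pm)$. Consistency therefore implies
$$
\mathbb E\big[e^{-S_\pm/N}\big]=\mathbb E\Big[\cos\big(\sqrt{2/N}\,v_\pm'\xi\big)\Big]=e^{-\mathbb E[V_\pm]/N}+o(1).
$$
By (4), $\mathbb E[e^{-S_+/N}]$ eventually exceeds $\mathbb E[e^{-S_-/N}]$. But $\xi$ is independent of the signs given $Y$. Applying (3) to one block at a time gives
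$$
\mathbb E\big[e^{-S_+/N}\mid Y,\xi\big]\le\prod_m\frac{1+e^{-s_m/N}}2\le\mathbb E\big[e^{-S_-/N}\mid Y,\xi\big],
$$
a contradiction. ∎

Combining Theorem 1 with Proposition 2 gives an exact characterization.

**Corollary.** *Consider networks of bounded degree and any $\kappa>1$. A consistent bootstrap exists on $\mathcal G_\kappa$ if and only if the number of single-mover dyads is bounded.*

The leverage threshold in Theorem 1 is also sharp. In a one-way layout with two observations per group, every leverage equals one half and Proposition 2 applies.

Under the conditions of Theorem 1, no positive semi-definite matrix $\tilde\Sigma$ satisfies $a'\tilde\Sigma a/V\to1$ in probability on $\mathcal G_\kappa$. Setting the negative eigenvalues of a consistent estimator to zero must therefore destroy its consistency. Likewise, no prior yields a posterior that is asymptotically $N(a'\hat\psi,V)$ for every diffuse contrast.

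## 7 The price of a distribution

One might settle for conservative intervals, or center them on a different estimator. The distribution $N(\hat\psi,(X'X)^+)$ is valid on $\mathcal P_\kappa$ and has intervals of length $O(\sqrt{\kappa V})$. It ignores everything the data say about the error variances. The next result shows that, in the worst case, it can hardly be improved.

**Theorem 2.** *Under Assumption 1 there are $c>0$ and $\kappa_0$, depending only on $K$, with the following property. Let $\kappa\ge\kappa_0$, and take any released distribution whose 50% intervals have asymptotic coverage at least one half on $\mathcal G_\kappa$. Then along some diffuse sequence in $\mathcal G_\kappa$, its 95% interval is longer than*
$$
c\sqrt{\frac{\kappa}{\log\kappa}}\,\sqrt V
$$
*with probability at least $1/4$.*

Theorems 2 and 3 use the same prior. Put
$$
\delta=\frac1\kappa,\qquad t=\frac1{2K^2\log\kappa},\qquad q=\frac\delta t .
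$$
Take $\kappa_0$ large enough that $\kappa\ge2K^2$, $\delta<t\le1/K^2$, and $q+\delta\le\frac12$ for all $\kappa\ge\kappa_0$.

Let $\mu=Z\theta$ with $\theta\sim N(0,I_N)$. The errors are Gaussian, with variance one outside $Q$ and variance $\delta$ on $Q$ away from the sites. Independently at each site, the variance is $t$ with probability $q$, one with probability $\delta$, and $\delta$ otherwise. Call a site *loud* if its variance is $t$. Note that
$$
\mathbb E[\sigma_e^2]\le3\delta\quad\text{for all }e\in Q. \tag{5}
$$
On $Q$, each $\mu_e$ has variance at most one. So the contrasts of Lemma 1 are admissible for $\mathcal G_\kappa$ under this prior.

The rare sites with variance one provide an alternative explanation for extreme observations. As a result, no realization of the data makes a site look loud.

**Lemma 3.** *$\Pr(\text{site }m\text{ is loud}\mid Y,\text{ variances of the other sites})\le9q$.*

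*Proof.* Condition in addition on $\theta_{m'}$ for all $m'\ne m$. The observations in $Q\setminus\{e_m\}$ then carry no information about site $m$. Those outside $Q$ do not depend on its variance. Given them, $\theta_m$ is normal with some mean $\bar\theta$ and with variance $\tau^2=1/\|z_m\|^2\in[K^{-2},1]$. If the site has variance $s$, then $Y_{e_m}-\bar\theta$ has density $f_s=\phi_{\tau^2+s}$.

Define $\vartheta\in[0,1]$ by
$$
\frac1{\tau^2+t}=\frac{1-\vartheta}{\tau^2+\delta}+\frac{\vartheta}{\tau^2+1}.
$$
Then
$$
\vartheta=\frac{(t-\delta)(\tau^2+1)}{(1-\delta)(\tau^2+t)}\le2K^2t=\frac1{\log\kappa}.
$$
The Gaussian exponents of $f_t$ and $f_\delta^{1-\vartheta}f_1^{\vartheta}$ agree. Comparing normalizing constants,
$$
f_t\le(2K^2)^{\vartheta/2}f_\delta^{1-\vartheta}f_1^{\vartheta}\le\kappa^{3\vartheta/2}\max\{f_\delta,\delta f_1\}\le e^{3/2}\max\{f_\delta,\delta f_1\}.
$$
The conditional probability that the site is loud is at most $qf_t/(\frac12f_\delta+\delta f_1)\le2e^{3/2}q\le9q$. Averaging over the other $\theta_{m'}$ completes the proof. ∎

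*Proof of Theorem 2.* Draw two contrasts as in Lemma 1, using independent Gaussian coefficients. For $v_1$, let $w_m$ indicate that site $m$ is loud. For $v_2$, let every $w_m$ equal one. By (5) and Lemma 1(a), the variance $V_2$ of the second contrast is at most $4K^2\delta N$ with probability tending to one.

**Step 1: a valid interval for $v_1$ is long.** Let $D$ be the error covariance matrix. Given $D$, $v_1$, and $Y$, the vector $\theta$ is normal with precision $I+Z'D^{-1}Z$. By Assumption 1, this precision is at most $\operatorname{diag}(K^2+\sigma_{e_m}^{-2})$. The target is $v_1'\mu=\sum_m\theta_mv_1(e_m)$. It is therefore conditionally normal with variance at least
$$
\frac t2\sum_{m\text{ loud}}v_1(e_m)^2 .
$$
The sum has mean at least $qN$. By Lemma 1(a), the conditional variance exceeds $tqN/4=\delta N/4$ with probability tending to one.

Put $\ell_1=\sqrt{\delta N}/8$. By the bound on the normal density, the probability that the reported interval has length at most $\ell_1$ and also covers is at most $0.1+o(1)$. So the 50% interval for $v_1$ is longer than $\ell_1$ with probability at least $0.4-o(1)$.

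**Step 2: spread along $v_1$ forces spread along $v_2$.** Draw $\psi^*$ and $\psi^{**}$ independently from $F_Y$. Put $\xi=X(\psi^*-\psi^{**})$ and $S=\sum_m(c_m'\xi)^2$. Condition on $(Y,\xi)$. By Lemma 3, $(v_1'\xi)^2$ has mean at most $9qS$, while $v_2'\xi\sim N(0,S)$. Let $\ell_2=c_0\sqrt{tN}$ and define
$$
B=\{|v_1'\xi|>\ell_1,\ |v_2'\xi|\le\ell_2\}.
$$
Markov's inequality and the bound on the normal density give
$$
\Pr(B\mid Y,\xi)\le\min\left\{\frac{9qS}{\ell_1^2},\frac{\ell_2}{\sqrt S}\right\}\le\left(\frac{9q\ell_2^2}{\ell_1^2}\right)^{1/3}=(576c_0^2)^{1/3}.
$$
Choose the absolute constant $c_0$ so that this equals $1/400$.

**Step 3: from draws to intervals.** Let $B'$ be the event that the 50% interval for $v_1$ is longer than $\ell_1$ while the 95% interval for $v_2$ has length at most $\ell_2$. Condition on a value of $(Y,v_1,v_2)$ in $B'$.

With probability at least $2(1/4)^2=0.125$, the two draws lie in opposite outer quartiles for $v_1$, so that $|v_1'\xi|>\ell_1$. With probability at least $0.95^2=0.9025$, both lie in the 95% interval for $v_2$, so that $|v_2'\xi|\le\ell_2$. Thus $B$ has conditional probability above $1/40$, and it follows that $\Pr(B')\le0.1$.

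Together with Step 1, this shows that the 95% interval for $v_2$ is longer than $\ell_2$ with probability at least $0.3-o(1)$. With probability tending to one,
$$
\frac{\ell_2^2}{V_2}\ge\frac{c_0^2t}{4K^2\delta}=\frac{c_0^2}{8K^4}\cdot\frac\kappa{\log\kappa}.
$$
Selecting a deterministic sequence completes the proof. ∎

By Proposition 3, Theorem 2 applies to every thin network and to every design with $p/n$ above one half by a fixed margin. Proposition 2 shows that it can fail at $p/n=1/2$.

## 8 Counting columns

Signed replicates estimate a small variance as the difference of two large ones, which explains the factor $\kappa^2$ in the number of columns. The last result shows that this cost is intrinsic, whatever the columns contain and however the user combines the resulting coefficients.

**Theorem 3.** *Under Assumption 1 there is $c>0$, depending only on $K$, with the following property. Let $\kappa\ge\kappa_0$ and $0<\varepsilon\le1/(100K^2)$. If an $R$-column release satisfies $\liminf\Pr(|\hat V/V-1|\le\varepsilon)\ge2/3$ on $\mathcal G_\kappa$, then*
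$$
R\ge\frac{c\,\kappa^2}{\varepsilon^2\log^2\kappa}.
$$

*Proof.* Use the prior of Section 7 and put $\omega=100K^2\varepsilon\le1$. Consider two ways of drawing the $w_m$ of Lemma 1, independently given the variances.

- In scenario 0, every $w_m$ is uniform on $[1,2]$.
- In scenario 1, the same is true except at loud sites, where $w_m$ has density $1+\omega(2w-3)$ on $[1,2]$.

The data have the same law in both scenarios, and both are admissible.

**Step 1: the variances differ.** We have $\mathbb E[V]=\sum_m\mathbb E[w_m\,c_m'Dc_m]$. By (5), this is at most $6K^2\delta N$ in either scenario. At a loud site, the tilt raises the mean of $w_m$ by $\omega/6$, and $c_m'Dc_m\ge t$. Hence
$$
\mathbb E_1[V]-\mathbb E_0[V]\ge\omega qtN/6=\tfrac{100}{6}K^2\varepsilon\delta N .
$$
It follows that $(1-\varepsilon)\mathbb E_1[V]$ exceeds $(1+\varepsilon)\mathbb E_0[V]$ by a positive constant times $N$. By Lemma 1(a), $V=\mathbb E[V]+o_p(N)$ in each scenario. The assumed accuracy therefore requires the two laws of $\hat V$ to be at least $1/3-o(1)$ apart in total variation.

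**Step 2: the coefficients hardly differ.** Condition on $Y$. In scenario 0, the $w_m$ are independent and uniform. In scenario 1, the distribution function of $w_m$ given $w_1,\dots,w_{m-1}$ is
$$
(w-1)-\omega p_m(w-1)(2-w),
$$
where $p_m$ is the conditional probability that site $m$ is loud. Lemma 3 gives $p_m\le9q$. Coupling the scenarios through successive conditional quantiles yields
$$
w_m^{(0)}\le w_m^{(1)}\le w_m^{(0)}+x\le(1+x)w_m^{(0)}\quad\text{for all }m,\qquad x=9\omega q/4 .
$$

Let $y_m\in\mathbb R^R$ have entries $c_m'X\xi_l$, which are functions of the data. Given $Y$ and $w$, the user's $R$ coefficients form the vector $\sum_mg_my_m$. In scenario $i$ it is distributed as $N(0,S_i)$, where $S_i=\sum_mw_m^{(i)}y_my_m'$. The coupling gives $S_0\preceq S_1\preceq(1+x)S_0$.

The two matrices thus have a common range, on which their relative eigenvalues $\lambda_l$ lie in $[1,1+x]$. The Kullback–Leibler divergence between the two normal laws is
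$$
\tfrac12\sum_l(\lambda_l-1-\log\lambda_l)\le Rx^2/4 .
$$
By Pinsker's inequality, their total variation distance is at most $x\sqrt{R/8}$. This bound survives applying $H_Y$ and averaging over $Y$ and the coupling.

The two steps give $R\ge8/(9x^2)$. Substituting $x=450K^4\varepsilon\log\kappa/\kappa$ completes the proof. ∎

Theorem 3 matches Proposition 1 up to the factor $\log^2\kappa$ whenever Assumption 1 holds and leverages are bounded away from one. An example is a thin network in which every edge lies on a cycle of bounded length.

The theorem also applies to branches. On a thin network with $\kappa\ge\kappa_0$, a fixed number of branches and packings cannot deliver standard errors that are consistent on $\mathcal G_\kappa$, even though the underlying variance estimator is unbiased.

## 9 Conclusion

When fixed effects are numerous and mobility is sparse, the sampling variance of each diffuse contrast can be estimated well, provided leverages stay away from one. Yet no single probability distribution can reproduce all of these variances. The indefiniteness of the covariance estimators of Kline, Saggio, and Sølvsten (2020) and Kline (2025) is thus not a defect awaiting repair: every estimator that is consistent for all diffuse contrasts must share it. Teams that share estimates can publish positive and negative replicates, and users can subtract one mean square from the other.

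The results have limits. They concern worst-case contrasts, which put weight on observations according to their noise levels, and the constants are not calibrated to any dataset. Theorem 1 does not bound the size of the discrepancy, which may be small under mild heteroscedasticity. Procedures that see the contrast before using the microdata are not restricted. Theorem 3 covers only releases that users access by rerunning their regression on each column. I have not determined whether the logarithms in Theorems 2 and 3 can be removed, or which dense designs with leverages below one half admit a consistent bootstrap.

## Appendix A: Proof of Lemma 1

Let $\mathbf C=[c_1,\dots,c_N]$. Every row and every column of $\mathbf C$ has squared norm at most $K^2$.

(a) Given $T$, the sum $\sum_eh_ev_e^2$ is a quadratic form in $N$ independent standard normals, with a matrix of operator norm at most $2K^2$. Its conditional variance is therefore at most $8K^4N$. Its conditional mean is $\sum_{m,e}w_mh_ec_m(e)^2$. Replacing one $T_m$ alters one $w_m$ and boundedly many $h_e$, so it changes this mean by a bounded amount. By the Efron–Stein inequality, the conditional mean has variance $O(N)$.

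(b) The mean of $\|v\|^2$ is $\sum_m\mathbb E[w_m]\|c_m\|^2$, which is at least a positive constant times $N$. By part (a), so is $\|v\|^2$ itself, with probability tending to one. Also,
$$
\sum_e\mathbb E[v_e^4]\le12\sum_e\Big(\sum_mc_m(e)^2\Big)^2\le12K^4N .
$$
Hence $\max_ev_e^2=O_p(\sqrt N)$ and $\rho\to0$ in probability.

(c) Given $v$, the sum $\sum_ev_e^2\mu_e^2$ has mean at most $b^2\|v\|^2/2$. Its variance is at most $2\|\mathbb V[\mu]\|_{\mathrm{op}}^2\sum_ev_e^4=O(\rho\|v\|^4)$. The claim follows from Chebyshev's inequality and part (b). ∎
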